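\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QP}{\mathbb{Q}\mathrm{P}^1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rat}{\mathbf{r}}
\newcommand{\spe}{\mathbf{s}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{\widetilde{Kh}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
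\DeclareMathOperator{\rk}{rk}

\title{Arborescent knots have 2-torsion in their Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the Khovanov multicurves of Conway tangles, we prove Shumakovitch's 2-torsion conjecture for arborescent knots and for all knots containing an essential arborescent tangle. We do not settle the conjecture for arbitrary knots, but we reduce it to knots without essential Conway spheres.
\end{abstract}

\maketitle

\section{Introduction}

We study the question of which knots in $S^3$ have torsion in their integral Khovanov homology. Torsion of order two has been ubiquitous since the first calculations, and Shumakovitch predicted that it is always there \cite[Conjecture~1]{Shu14}. For knots, we state his prediction as follows.

\begin{conjecture}\label{conj}
If $K$ is a non-trivial knot, then $\Kh(K;\Z)$ has a direct summand $\Z/2$.
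\end{conjecture}

The conjecture holds for alternating knots \cite{Shu14} and for knots that are thin over $\Z/2$ \cite{Shu21}. It also holds for knots with a semi-adequate diagram whose state graph contains a suitable cycle \cite{AP,PS}. Gujral and Wang showed that a counterexample would minimize the rank of reduced Khovanov homology among its proper rational tangle replacements, and deduced the conjecture for knots of unknotting number one \cite{GW}. Bhat, Li, and Ye proved an instanton analogue for fibered knots \cite{BLY}.

Here we ask whether an essential surface in the knot exterior forces torsion. A \emph{Conway sphere} cuts a knot into two four-ended tangles. It is \emph{essential} if neither tangle is \emph{split}, that is, if neither tangle has a disk separating its two strands. A tangle is \emph{arborescent} if it is built from rational tangles by tangle sums and reparametrizations of the boundary. The rational closures of such tangles are the \emph{arborescent} links \cite{BS}, which include all pretzel and Montesinos links. Our goal is the following result.

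\begin{main}
Let $K$ be a non-trivial knot. If $K$ is arborescent, or if $K$ has an essential Conway sphere with an arborescent tangle on one side, then $\Kh(K;\Z)$ has a direct summand $\Z/2$.
\end{main}

In the second case, the tangle on the other side is an arbitrary non-split tangle. The Main Theorem falls short of Conjecture~\ref{conj}, which remains open. The step that applies to all knots is a descent theorem. Write $N(L)=\dim\Khr(L;\Z/2)$.

\begin{theorem}\label{thm:descent}
Suppose that an essential Conway sphere cuts a knot $K$ into tangles $T_1$ and $T_2$, and that $\Kh(K;\Z)$ has no summand $\Z/2$. Then each $T_i$ has a rational closure $K_i$ such that $K_i$ is a non-trivial knot, $\Kh(K_i;\Z)$ has no summand $\Z/2$, and $N(K_i)<N(K)$.
\end{theorem}

Our strategy comes from Lidman, Moore, and Zibrowius's proof that L-space knots have no essential Conway spheres \cite{LMZ}. They write knot Floer homology as a sum of pairings between the rational and special components of two multicurves. They then pinch one tangle to a rational tangle that appears among its components, show that the L-space property survives, and finish with split tangle detection. We run this scheme with the Khovanov multicurves of Kotelskiy, Watson, and Zibrowius \cite{KWZ19,KWZ26}.

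The difficulty is that the decomposition into components is only available modulo $2$ and modulo the Bar-Natan variable $H$, where torsion is invisible. Two observations address this. First, the Bockstein of the pinched knot is a diagonal block of the Bockstein of $K$. Second, the mechanism of Gujral and Wang, in which multiplication by $H$ factors through the complex of another link, can be applied to one pair of components at a time. This gives an inequality (Proposition~\ref{prop:band}) that plays the role of the grading constraints in \cite{LMZ}.

\begin{corollary}
If Conjecture~\ref{conj} is false, then any counterexample $K$ minimizing $N(K)$ has no essential Conway sphere. Moreover, $K$ is a satellite knot or its branched double cover is hyperbolic.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:descent}. Torus knots satisfy the conjecture \cite{Shu14,Sto}, so if $K$ is not a satellite, it is hyperbolic. A hyperbolic knot without essential Conway spheres is either Montesinos or has hyperbolic branched double cover \cite{Pao}. The Main Theorem excludes the former.
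\end{proof}

The same methods apply to one family of satellites, with no restriction on the companion and no rationality assumption on the pattern.

\begin{corollary}\label{cor:sat}
Conjecture~\ref{conj} holds for every satellite of a non-trivial knot whose pattern has wrapping number two and winding number zero.
\end{corollary}

Finally, Theorem~\ref{thm:descent} only replaces a counterexample by smaller ones. We therefore ask:

\begin{question}
Does every knot with an essential Conway sphere satisfy Conjecture~\ref{conj}?
\end{question}

\subsection*{Outline}
Section~\ref{sec:kh} collects algebraic consequences of having no summand $\Z/2$, and Section~\ref{sec:curves} reviews Khovanov multicurves. The inequality for components is proved in Section~\ref{sec:band}. Theorem~\ref{thm:descent} and Corollary~\ref{cor:sat} are proved in Section~\ref{sec:pinch}, and the Main Theorem in Section~\ref{sec:main}.

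\section{Khovanov homology and properties of $\Z/2$-free knots}\label{sec:kh}

Let $\F=\Z/2$ and $R=\F[H]$. The reduced Bar-Natan complex $C(L)$ of a pointed link $L$ is a finitely generated free bigraded complex over $\Z[H]$ \cite{BN}. Setting $H=0$ gives the reduced Khovanov complex. The unreduced Khovanov complex is homotopy equivalent to
\begin{equation}\label{eq:unred}
C(L)\otimes_{\Z[H]}\Z[x]/(x^2),\qquad H\mapsto 2x;
\end{equation}
see \cite{Naot,KWZ19}. We will use the following standard facts.
\begin{itemize}
\item $N(L)\geq\det L$, and $N(K)$ is odd for every knot $K$.
\item If $L$ is non-split and alternating, then $\Khr(L;\F)$ lies in a single $\delta$-grading, so $N(L)=\det L$ \cite{MO}.
\item $N(L)\geq\dim\widehat{\mathrm{HF}}(\Sigma(L);\F)$, where $\Sigma(L)$ is the branched double cover \cite{OS}.
\item A knot $K$ is trivial if and only if $N(K)=1$ \cite{KM}.
\end{itemize}

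\begin{definition}
A knot $K$ is \textbf{$\Z/2$-free} if $\Kh(K;\Z)$ has no direct summand $\Z/2$. Equivalently, the Bockstein homomorphism on $\Kh(K;\F)$ vanishes.
\end{definition}

This property is invariant under mirroring. For a free complex $C$ over $R$, let $d_1$ be the endomorphism of $H_*(C/H)$ given by the connecting homomorphism of
\[
0\to C/H\xrightarrow{\;H\;} C/H^2\to C/H\to 0.
\]
The next lemma is known \cite{Shu21,GW}.

\begin{lemma}\label{lem:d1}
If $K$ is $\Z/2$-free, then $d_1=0$ for the complex $C(K)\otimes\F$.
\end{lemma}

\begin{proof}
Expand the differential of $C(K)$ as $\partial_0+H\partial_1+\cdots$. The differential of \eqref{eq:unred} is $\partial_0+2x\partial_1$. So $\Kh(K;\F)=\Khr(K;\F)\oplus x\Khr(K;\F)$, and the component of the Bockstein from the first summand to the second is $d_1$.
\end{proof}

\begin{lemma}\label{lem:width}
Let $K$ be $\Z/2$-free. If $\Khr(K;\F)$ lies in two adjacent $\delta$-gradings, then $\det K=1$. If $K$ is alternating, then $K$ is trivial.
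\end{lemma}

\begin{proof}
Up to homotopy, $C(K)\otimes\F$ is a sum of one copy of $R$ and complexes $R\xrightarrow{H^k}R$ with $k\geq1$. The $\delta$-gradings of the two generators of such a summand differ by $k-1$. Lemma~\ref{lem:d1} excludes $k=1$. In the first case we therefore always have $k=2$, so these summands contribute nothing to $\det K=|\sum(-1)^\delta|$. In the second case there are no such summands, so $N(K)=1$.
\end{proof}

The following is a version of the algebraic observation behind \cite{GW}.

\begin{lemma}\label{lem:factor}
Let $f\colon C\to C'$ and $g\colon C'\to C$ be chain maps of free complexes over $R$ with $gf\simeq H\cdot\id$. Suppose $d_1=0$ for $C$. Then the maps $\bar f$ and $\bar g$ induced on homology modulo $H$ satisfy
\[
\bar g\bar f=0\qquad\text{and}\qquad\ker\bar f\subset\im\bar g.
\]
\end{lemma}

\begin{proof}
The first claim is clear. Write $gf=H+\partial k+k\partial$. Since $d_1=0$, a class in $\ker\bar f$ has a representative $u\in C$ with $\partial u\in H^2C$. Write $fu=\partial z+Hy$. Then $H\partial y=f\partial u\in H^2C'$, so $y$ is a cycle modulo $H$. Applying $g$ gives
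\[
H(u+gy)=\partial(ku+gz)+k\partial u .
\]
As $k\partial u\in H^2C$, the element $ku+gz$ is a cycle modulo $H$, and
\[
[u]+\bar g[y]=d_1[ku+gz]=0.\qedhere
\]
\end{proof}

\section{Review of immersed curves for tangles}\label{sec:curves}

All tangles below have four ends, one of which is marked by $*$, and no closed components. The rational tangle of slope $s\in\QP$ is denoted by $Q_s$. The distance between slopes is $\Delta(p/q,p'/q')=|pq'-qp'|$.

The way in which $Q_s$ pairs up the four ends depends only on the image of $s$ in the three-element set $\F\mathrm{P}^1$, which we call the \emph{class} of $s$. Slopes at distance one have different classes. The class of a tangle $T$ is the class of the rational tangles that pair up the ends as $T$ does.

We write $T_1\cup T_2$ for the link obtained by gluing the mirror image of $T_1$ to $T_2$ by the identity of the boundary. It is a knot exactly when the classes of $T_1$ and $T_2$ differ, and $T_2\cup T_1$ is its mirror image. We set $T(s)=Q_s\cup T$.

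\subsection{The invariants}
Let $\B_\Z$ be the path algebra of the quiver with vertices $\bullet$ and $\circ$, loops $D_\bullet$ and $D_\circ$, and one arrow $S$ in each direction, modulo the relations that the product of a loop and an arrow $S$ vanishes in either order. The elements $D_\bullet$, $D_\circ$, and $H=S^2-D_\bullet-D_\circ$ are central, and $\B_\Z$ is free of finite rank over $\Z[H]$. Put $\B=\B_\Z\otimes\F$ and $\bar\B=\B/H$.

A \emph{complex} over one of these algebras is a finite bigraded sum of copies of $\bullet$ and $\circ$, with a differential given by a matrix of algebra elements. Bar-Natan's invariant of a tangle $T$ can be written as a complex $\D_\Z(T)$ over $\B_\Z$, well defined up to homotopy \cite{BN,KWZ19}. Here $\D_\Z(Q_0)=\bullet$ and $\D_\Z(Q_\infty)=\circ$. The arrow $S$ is the saddle, and $D_\bullet$ and $D_\circ$ are dots on the arc not containing $*$. Dots on the arc containing $*$ are zero. Set
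\[
\D(T)=\D_\Z(T)\otimes\F,\qquad \Gamma(T)=\Cone\big(H\cdot\id\colon\D(T)\to\D(T)\big).
\]

By \cite{KWZ19}, $\Gamma(T)$ is homotopy equivalent to a direct sum of indecomposable complexes, its \emph{components}. Each component is described by an immersed closed curve in the four-punctured sphere. The homology of the morphism complex between two components is the Lagrangian Floer homology of the curves. Twisting the ends of $T$ acts on the curves by the corresponding mapping class, and so acts on slopes through $\mathrm{PSL}_2(\Z)$. Twisting $T_1$ and $T_2$ in the same way does not change $T_1\cup T_2$. We will use this freely to move a given slope to $0$ or $\infty$.

\subsection{A gluing theorem}
\begin{theorem}[\cite{KWZ19}]\label{thm:glue}
As complexes over $\Z[H]$, and up to a grading shift,
\[
C(T_1\cup T_2)\simeq\Mor(\D_\Z(T_1),\D_\Z(T_2)).
\]
\end{theorem}

Let $E$ be the complex $R\xrightarrow{H}R$. Ignoring gradings, $E\otimes_RE\cong E\oplus E$. Hence for every free complex $C$ over $R$ there is an isomorphism
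\begin{equation}\label{eq:koszul}
H_*(C\otimes_RE\otimes_RE)\cong H_*(C/H)\otimes\F^2,
\end{equation}
which is natural for $R$-linear chain maps. For components $\gamma$ and $\gamma'$, define
\[
\pair{\gamma}{\gamma'}=\tfrac12\dim H_*\Mor(\gamma,\gamma').
\]
Since $\Mor(\Gamma(T_1),\Gamma(T_2))=\Mor(\D(T_1),\D(T_2))\otimes_RE\otimes_RE$, we obtain
\begin{equation}\label{eq:sum}
N(T_1\cup T_2)=\sum\pair{\gamma_1}{\gamma_2},
\end{equation}
where $\gamma_i$ runs over the components of $\Gamma(T_i)$.

\subsection{The geography of components}
Let $\rho_n$ be the complex
\[
\circ\xrightarrow{D_\circ}\circ\xrightarrow{S^2}\circ\xrightarrow{D_\circ}\cdots\longrightarrow\circ
\]
with $n$ generators. Let $\rat_n(\infty)$ be the cone of $H\cdot\id$ on $\rho_n$, and let $\rat_n(s)$ be its image under a twisting that takes $\infty$ to $s$. In particular, $\Gamma(Q_s)=\rat_1(s)$.

\begin{theorem}[\cite{KWZ26}; see also \cite{KWZthin}]\label{thm:geo}
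Up to a grading shift, every component of $\Gamma(T)$ is a \textbf{rational} curve $\rat_n(s)$ or a \textbf{special} curve $\spe_{2n}(s)$, for some $n\geq1$ and $s\in\QP$.
\end{theorem}

We need only a few features of these curves. In the cover $\mathbb{R}^2\smallsetminus\Z^2$ of the four-punctured sphere, a component $\gamma$ of slope $s$ lifts to a curve running along a straight line of slope $s$. Its period is $2\ell(\gamma)$ times a primitive vector, for an integer $\ell(\gamma)\geq1$ that we call its \emph{weight}. The weight of $\rat_n(s)$ is $n$, and special curves have even weight. Straight lines of different slopes are in minimal position, so for components of slopes $s\neq s'$,
\begin{equation}\label{eq:det}
\pair{\gamma}{\gamma'}=\ell(\gamma)\,\ell(\gamma')\,\Delta(s,s')>0.
\end{equation}

Abbreviate $\pair{\gamma}{s}=\pair{\gamma}{\rat_1(s)}=\pair{\rat_1(s)}{\gamma}$. Multiplication by $H$ is null-homotopic on $\Gamma(T)$, and hence on each component. Therefore $\pair{\gamma}{s}$ is also the dimension of the homology of $\Mor(\gamma,\D(Q_s))$ and of $\Mor(\D(Q_s),\gamma)$. If $\gamma$ itself has slope $s$, then
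\begin{equation}\label{eq:parallel}
\pair{\gamma}{s}=
\begin{cases}
2&\text{if $\gamma$ is rational,}\\
0&\text{if $\gamma$ is special.}
\end{cases}
\end{equation}
See \cite{KWZthin,KLMWZ} for these calculations.

\subsection{Properties of the multicurves}
\begin{theorem}[\cite{KLMWZ}]\label{thm:split}
If all components of $\Gamma(T)$ are rational of slope $s$, then $T$ is split by a disk of slope $s$.
\end{theorem}

The next two lemmas are known in various forms \cite{KWZ19,KWZthin}. We include proofs for convenience.

\begin{lemma}\label{lem:dot}
If $T$ has the class of $Q_0$, then $D_\circ\cdot\id$ is null-homotopic on $\D(T)$.
\end{lemma}

\begin{proof}
Let $P$ be the end joined to $*$ in $Q_0$. A dot at $P$ is zero on $\bullet$ and equals $D_\circ$ on $\circ$. Over $\F$, sliding a dot along a strand through a crossing changes it by $H$, up to homotopy \cite{Ali}. The ends $*$ and $P$ are adjacent, so the strand joining them meets the other strand an even number of times. It passes through each self-crossing twice. So the dot at $P$ is homotopic to the dot at $*$, which is zero.
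\end{proof}

\begin{lemma}\label{lem:odd}
The multicurve $\Gamma(T)$ has a component $\rat_n(s)$ with $n$ odd. The slope of any such component lies in the class of $T$.
\end{lemma}

\begin{proof}
Choose a slope $t$ that is not the slope of a component and for which $T(t)$ is a knot. Then $N(T(t))$ is odd. By \eqref{eq:sum} and \eqref{eq:det}, some component has odd weight, and such a component is rational.

Now suppose that $\rat_n(s)$ is a component and that $s$ is not in the class of $T$. Twist so that $s=\infty$. The map $t\mapsto t+1$ fixes $\infty$ and exchanges the other two classes, so we may also assume that $T$ has the class of $Q_0$. By Lemma~\ref{lem:dot}, $D_\circ\cdot\id$ is null-homotopic on $\rat_n(\infty)$.

Modulo $H$, the complex $\rat_n(\infty)$ is a sum of two copies of $\rho_n/H$. The latter is a complex over $\F[D_\circ]/(D_\circ^2)$ in which every arrow is $D_\circ$. Take a null-homotopy of $D_\circ\cdot\id$ on $\rho_n/H$, and let $c_i$ be the constant term of its entry from generator $i+1$ to generator $i$. Set $c_0=c_n=0$. Comparing diagonal entries gives $c_{i-1}+c_i=1$ for $i=1,\dots,n$. Summing these equations shows that $n$ is even.
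\end{proof}

\section{A band inequality for components}\label{sec:band}

\begin{definition}
Let $K=T_1\cup T_2$ be a knot. A slope is \textbf{admissible} if it lies in the class of $T_1$ or in the class of $T_2$.
\end{definition}

Two of the three classes are admissible. Geometrically, $s$ is admissible when surgery along a band of slope $s$ in the Conway sphere turns $K$ into a two-component link. That link is a connected sum of $T_1\cup Q_s$ and $Q_s\cup T_2$. The maps $f$ and $g$ below are the algebraic forms of the two saddle maps of this band; compare \cite{Ali}.

\begin{proposition}\label{prop:band}
Let $K=T_1\cup T_2$ be a $\Z/2$-free knot and let $s$ be admissible. If $\gamma_i$ is a component of $\Gamma(T_i)$ for $i=1,2$, then
\[
\pair{\gamma_1}{\gamma_2}\leq\pair{\gamma_1}{s}\,\pair{\gamma_2}{s}.
\]
\end{proposition}

\begin{proof}
We may assume $s=0$. Let $e$ and $e'$ be the idempotents of $\B$ at $\bullet$ and $\circ$. Put $S_1=e'Se$, $S_2=eSe'$, and $\sigma=S_2S_1=He+D_\bullet$. Consider
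\[
\omega=e\otimes D_\bullet+\sigma\otimes e+S_1\otimes S_2\ \in\ \B e\otimes_Re\B .
\]
This element commutes with the idempotents. Using $D_\bullet^2=HD_\bullet$ and $S_1\sigma=HS_1$, we find
\begin{align*}
D_\bullet\omega&=D_\bullet\otimes D_\bullet=\omega D_\bullet, &
S_1\omega&=S_1\otimes\sigma=\omega S_1,\\
D_\circ\omega&=0=\omega D_\circ, &
S_2\omega&=\sigma\otimes S_2=\omega S_2.
\end{align*}
So $1\mapsto\omega$ defines a bimodule map $\B\to\B e\otimes_Re\B$. Its composite with the multiplication map back to $\B$ sends $1$ to
\[
D_\bullet+\sigma+S_1S_2=H+D_\circ.
\]
Apply these two bimodule maps to matrix entries. For any complexes $X$ and $Y$ over $\B$, we obtain $R$-linear chain maps
\begin{equation}\label{eq:fg}
\Mor(X,Y)\xrightarrow{\;f\;}\Mor(X,\bullet)\otimes_R\Mor(\bullet,Y)\xrightarrow{\;g\;}\Mor(X,Y).
\end{equation}
They are natural in $X$ and $Y$, and $gf$ is multiplication by $H+D_\circ$.

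First take $X=\D(T_1)$ and $Y=\D(T_2)$. Since $0$ is admissible, Lemma~\ref{lem:dot} applies to $X$ or to $Y$, so $gf\simeq H\cdot\id$. By Theorem~\ref{thm:glue} and Lemma~\ref{lem:d1}, we may apply Lemma~\ref{lem:factor}. Thus $\bar g\bar f=0$ and $\ker\bar f\subset\im\bar g$.

Next take $X=\Gamma(T_1)$ and $Y=\Gamma(T_2)$. This tensors \eqref{eq:fg} with $E\otimes_RE$. By \eqref{eq:koszul}, the induced maps on homology are $f_*=\bar f\otimes\id$ and $g_*=\bar g\otimes\id$. Hence
\begin{equation}\label{eq:exact}
g_*f_*=0\qquad\text{and}\qquad\ker f_*\subset\im g_*.
\end{equation}
By naturality, $f_*$ and $g_*$ are block diagonal for the decompositions of $X$ and $Y$ into components. So \eqref{eq:exact} also holds for $X=\gamma_1$ and $Y=\gamma_2$. For this block we conclude that
\[
2\pair{\gamma_1}{\gamma_2}\leq\rk f_*+\rk g_*\leq\dim H_*\big(\Mor(\gamma_1,\bullet)\otimes_R\Mor(\bullet,\gamma_2)\big).
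\]
The two tensor factors are free complexes over $R$ whose homology is killed by $H$. They are therefore homotopy equivalent to sums of $\pair{\gamma_1}{0}$ and $\pair{\gamma_2}{0}$ copies of $E$, respectively. Since $E\otimes_RE$ has two-dimensional homology, the right-hand side equals $2\pair{\gamma_1}{0}\pair{\gamma_2}{0}$.
\end{proof}

We record two consequences.

\begin{corollary}\label{cor:r1}
Let $K=T_1\cup T_2$ be a $\Z/2$-free knot. Then $\Gamma(T_1)$ has a component $\rat_1(a)$ and $\Gamma(T_2)$ has a component $\rat_1(b)$, where $a$ lies in the class of $T_1$ and $b$ in the class of $T_2$. In particular, $a\neq b$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:odd} provides components $\rat_m(a)$ and $\rat_n(b)$ in these classes, with $m$ and $n$ odd. Apply Proposition~\ref{prop:band} with $s=b$. By \eqref{eq:det} and \eqref{eq:parallel},
\[
mn\,\Delta(a,b)\leq 2m\,\Delta(a,b).
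\]
So $n=1$. Taking $s=a$ gives $m=1$.
\end{proof}

\begin{corollary}\label{cor:special}
Let $K=T_1\cup T_2$ be a $\Z/2$-free knot. If $\Gamma(T_1)$ has a special component of admissible slope $s$, then $T_2$ is split by a disk of slope $s$. The same holds with $T_1$ and $T_2$ exchanged.
\end{corollary}

\begin{proof}
Let $\gamma$ be such a component. Since $\pair{\gamma}{s}=0$, Proposition~\ref{prop:band} gives $\pair{\gamma}{\gamma'}=0$ for every component $\gamma'$ of $\Gamma(T_2)$. By \eqref{eq:det}, all components of $\Gamma(T_2)$ have slope $s$. In the notation of Corollary~\ref{cor:r1}, this means $s=b$.

If one of these components were special, the same argument would show that all components of $\Gamma(T_1)$ have slope $b$. This is impossible, as $a\neq b$. So they are all rational, and Theorem~\ref{thm:split} applies.
\end{proof}

\section{Pinching along Conway spheres}\label{sec:pinch}

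The following is the counterpart of the fact, used in \cite{LMZ}, that pinching a tangle to one of its rational components preserves L-space knots.

\begin{proposition}\label{prop:pinch}
Let $K=T_1\cup T_2$ be a $\Z/2$-free knot, and let $\rat_1(b)$ be a component of $\Gamma(T_2)$. Then $T_1\cup Q_b$ is a $\Z/2$-free knot. The same holds with $T_1$ and $T_2$ exchanged.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:odd}, $T_1\cup Q_b$ is a knot. We may assume $b=0$. Localize all coefficients at the prime $2$, which does not affect Bocksteins. Let $X=\D_\Z(T_1)$. Let $Y$ be the result of cancelling all invertible entries in the differential of $\D_\Z(T_2)$, and let $\bar Y$ be its reduction modulo $(2,H)$. Then $\bar Y$ is a minimal complex over the finite-dimensional algebra $\bar\B$.

Modulo $H$, the complex $\Gamma(T_2)$ becomes a sum of two shifted copies of $\bar Y$, and its summand $\rat_1(0)$ becomes a sum of two shifted copies of $\bullet$. By the Krull--Schmidt theorem, a copy of $\bullet$ is a summand of $\bar Y$ up to homotopy. As $\bar Y$ is minimal, a homogeneous change of basis exhibits this copy as a direct summand.

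Lift this change of basis to $Y$. The lift is invertible, because a homogeneous matrix is invertible as soon as it is invertible modulo $2$ and the paths of positive length. So $Y=\bullet\oplus Y'$ as a module, and every entry of the differential into or out of this generator $\bullet$ lies in the ideal $(2,H)$.

By Theorem~\ref{thm:glue} and \eqref{eq:unred}, the unreduced Khovanov complex of $K$ is
\[
\big(\Mor(X,\bullet)\oplus\Mor(X,Y')\big)\otimes_{\Z[H]}\Z[x]/(x^2).
\]
Since $H$ acts as $2x$, the off-diagonal blocks of its differential are divisible by $2$. The first diagonal block is the differential of the unreduced Khovanov complex of $T_1\cup Q_0$. Hence $\Kh(T_1\cup Q_0;\F)$ is a summand of $\Kh(K;\F)$, and its Bockstein is the corresponding diagonal block of the Bockstein of $K$. So it vanishes.

The last claim follows by applying this to the mirror image $T_2\cup T_1$.
\end{proof}

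\begin{lemma}\label{lem:unknot}
If $T$ is not split and $T(s)$ is the unknot, then $\Gamma(T)$ has a special component of slope $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the numbers $\pair{\gamma}{s}$ sum to $1$ as $\gamma$ runs over the components of $\Gamma(T)$. By \eqref{eq:det} and \eqref{eq:parallel}, one component is rational of weight one, and all others are special of slope $s$. By Theorem~\ref{thm:split}, the rational component is not the only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Write $K=T_1\cup T_2$, where neither tangle is split. By Corollary~\ref{cor:special}, neither multicurve has a special component of admissible slope. Let $\rat_1(a)$ and $\rat_1(b)$ be as in Corollary~\ref{cor:r1}. By symmetry, it suffices to consider $K_1=T_1\cup Q_b$.

By Proposition~\ref{prop:pinch}, $K_1$ is a $\Z/2$-free knot. It is non-trivial by Lemma~\ref{lem:unknot}, because $b$ is admissible.

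It remains to compare ranks. As $T_2$ is not split, $\Gamma(T_2)$ has a further component $\gamma'$ besides the chosen $\rat_1(b)$. By \eqref{eq:sum},
\[
N(K)-N(K_1)\geq\sum_\gamma\pair{\gamma}{\gamma'},
\]
where $\gamma$ runs over the components of $\Gamma(T_1)$. These components cannot all have the same slope. Indeed, that slope would be $a$, which is admissible, so they would all be rational and $T_1$ would be split. Hence some $\gamma$ has a slope different from that of $\gamma'$, and the sum is positive by \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Cut the companion solid torus along two parallel meridian disks, each meeting $K$ twice. This writes $K=T_1\cup T_2$, where $T_2$ is the pattern tangle and $T_1$ consists of two parallel copies of a knotted arc. Let $s$ be the slope of the curve separating the two disks.

The branched double cover of $T_1$ is the exterior of a non-trivial knot, so $T_1$ is not split. The closure $T_1(s)$ is the unknot. Hence $\Gamma(T_1)$ has a special component of slope $s$, by Lemma~\ref{lem:unknot}. Since the winding number is zero, $s$ lies in the class of $T_2$ and is admissible.

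If $K$ were $\Z/2$-free, then Corollary~\ref{cor:special} would split $T_2$ by a disk of slope $s$. This is a meridian disk disjoint from the pattern, which contradicts the assumption on the wrapping number.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

For $r_1,r_2,r_3\in\QP$, let $M(r_1,r_2,r_3)$ be the Montesinos link obtained as the numerator closure of $Q_{r_1}+Q_{r_2}+Q_{r_3}$. The Main Theorem follows from Section~\ref{sec:pinch} by an induction, whose base case is the following.

\begin{proposition}\label{prop:mont}
If $M(r_1,r_2,r_3)$ is a $\Z/2$-free knot, then it is trivial.
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
An arborescent knot is described by a trivalent tree with a rational tangle at each leaf. Every edge gives a Conway sphere with an arborescent tangle on each side \cite{BS}. We show by induction on the number $m$ of leaves that a $\Z/2$-free arborescent knot $K$ is trivial. The case $m\leq3$ is Proposition~\ref{prop:mont}.

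If $m\geq4$, some edge decomposes $K$ as $T_1\cup T_2$ with at least two leaves on each side. Every rational closure of $T_1$ or $T_2$ is then arborescent with fewer than $m$ leaves. By induction and Theorem~\ref{thm:descent}, the sphere is not essential. So we may assume that $T_2$ is split, that is, $T_2$ is a rational tangle with local knots tied in its strands.

By Corollary~\ref{cor:r1} and Proposition~\ref{prop:pinch}, some closure $T_2(a)$ is a $\Z/2$-free knot. It is trivial by induction. The local knots are connected summands of $T_2(a)$, so they are trivial too, and $T_2$ is rational. Thus $K$ is a rational closure of $T_1$, and it is trivial by induction.

Now suppose that a $\Z/2$-free knot has an essential Conway sphere bounding an arborescent tangle. By Theorem~\ref{thm:descent}, some rational closure of this tangle is a non-trivial $\Z/2$-free knot. That knot is arborescent, which contradicts what we have just proved.
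\end{proof}

It remains to prove Proposition~\ref{prop:mont}. We first locate one component of the multicurve of a sum of two rational tangles.

\begin{lemma}\label{lem:slope1}
Let $t_1,t_2$ be positive rational numbers with $t_1+t_2<1$, whose denominators $q_1,q_2$ are not both even. Let $T=Q_{t_1}+Q_{t_2}$. Then $\Gamma(T)$ has a component of slope $1$.
\end{lemma}

\begin{proof}
Suppose not. We have $T(p/q)=M(t_1,t_2,-p/q)$, so
\[
\det T(p/q)=q_1q_2\,|p-q(t_1+t_2)|.
\]
Choose an open interval $I$ around $1$ that contains neither $t_1+t_2$ nor the slope of any component. Consider coprime pairs $(p,q)$ with $q>0$ and $p/q\in I$. By \eqref{eq:sum} and \eqref{eq:det}, the difference
\[
N(T(p/q))-\det T(p/q)
\]
is the restriction of a linear function of $(p,q)$. It is non-negative, and it vanishes at $(1,1)$ because $T(1)$ is a two-bridge link of non-zero determinant. As $1$ is an interior point of $I$, the difference vanishes identically. Therefore $\Sigma(T(s))$ is an L-space for every rational $s\in I$.

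On the other hand, $\Sigma(T(1-1/k))$ is the Seifert fibered space with invariants $(-1;t_1,t_2,1/k)$. By \cite{LS}, a rational homology sphere with invariants $(-1;u_1,u_2,u_3)$, where $0<u_i<1$, is not an L-space if there are coprime integers $0<i<j$ with
\[
u_1<\frac ij,\qquad u_2<\frac{j-i}{j},\qquad u_3<\frac1j .
\]
Choose $i/j$ strictly between $t_1$ and $1-t_2$. Then choose $k>j$ so large that $1-1/k\in I$. This gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mont}]
Let $K=M(r_1,r_2,r_3)$ be $\Z/2$-free. If some $r_i$ lies in $\Z\cup\{\infty\}$, then $K$ is a two-bridge knot or a connected sum of two such knots. It is then alternating, hence trivial by Lemma~\ref{lem:width}. We show that no other case occurs.

Let $t_i=p_i/q_i\in(0,1)$ be the fractional part of $r_i$, in lowest terms. Montesinos knots have Turaev genus at most one \cite{AK}, so $\Khr(K;\F)$ lies in two adjacent $\delta$-gradings \cite{CKS}. By Lemma~\ref{lem:width},
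\[
\det K=q_1q_2q_3\,|r_1+r_2+r_3|=1.
\]
In particular, the $q_i$ are pairwise coprime, and $t_1+t_2+t_3$ differs from $1$ or $2$ by $\pm1/(q_1q_2q_3)$. Mirroring replaces each $t_i$ by $1-t_i$. So we may assume that $K=M(t_1,t_2,t_3-1)$ and
\begin{equation}\label{eq:det1}
t_1+t_2+t_3=1\pm\frac1{q_1q_2q_3}.
\end{equation}

We claim that $p_3=1$. Write $K=Q_c\cup T$, where $c=1-t_3$ and $T=Q_{t_1}+Q_{t_2}$. By \eqref{eq:det1}, we have $t_1+t_2<1$. So Lemma~\ref{lem:slope1} gives a component $\gamma$ of $\Gamma(T)$ of slope $1$. Note that $\Delta(c,1)=p_3$.

Suppose $p_3\geq2$, and let $k\geq1$ be the integer with $k<q_3/p_3<k+1$. The slopes
\[
1-\frac1k\qquad\text{and}\qquad1-\frac1{k+1}
\]
are at distance one from each other, so their classes differ and at least one of them is admissible. Call it $s$. Then $\Delta(s,1)=1$. Moreover, $\Delta(c,s)$ equals $q_3-kp_3$ or $(k+1)p_3-q_3$, so $0<\Delta(c,s)<p_3$. But Proposition~\ref{prop:band}, applied to $\rat_1(c)$ and $\gamma$, gives
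\[
\ell(\gamma)\,p_3\leq\Delta(c,s)\,\ell(\gamma).
\]
This contradiction proves the claim.

Permuting the three tangles cyclically, we also obtain $p_1=p_2=1$. Equation \eqref{eq:det1} becomes
\[
\frac1{q_1}+\frac1{q_2}+\frac1{q_3}=1\pm\frac1{q_1q_2q_3}.
\]
Order the denominators so that $q_1<q_2<q_3$. The right-hand side is at least $29/30$. If $(q_1,q_2)\neq(2,3)$, the left-hand side is at most $\frac12+\frac15+\frac17<\frac{29}{30}$. So $(q_1,q_2)=(2,3)$, and then $q_3$ is $5$ or $7$.

Up to mirroring, $K$ is therefore the pretzel knot $P(-2,3,5)=10_{124}$ or $P(-2,3,7)=12n_{242}$. The integral Khovanov homologies of these two knots are tabulated \cite{KnotInfo}, and both have a summand $\Z/2$. This contradicts the assumption that $K$ is $\Z/2$-free.
\end{proof}

\begin{thebibliography}{KLMWZ24}

\bibitem[AK10]{AK} T.~Abe and K.~Kishimoto, \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications 19 (2010).

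\bibitem[Ali19]{Ali} A.~Alishahi, \emph{Unknotting number and Khovanov homology}, Pacific J. Math. 301 (2019).

\bibitem[AP04]{AP} M.~Asaeda and J.~Przytycki, \emph{Khovanov homology: torsion and thickness}, in Advances in topological quantum field theory, Kluwer, 2004.

\bibitem[BN05]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem[BLY25]{BLY} D.~Bhat, Z.~Li, and F.~Ye, \emph{Instanton 2-torsion and fibered knots}, arXiv:2512.24206.

\bibitem[BS10]{BS} F.~Bonahon and L.~Siebenmann, \emph{New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, monograph, 2010.

\bibitem[CKS07]{CKS} A.~Champanerkar, I.~Kofman, and N.~Stoltzfus, \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. 7 (2007).

\bibitem[GW23]{GW} O.~S.~Gujral and J.~Wang, \emph{A minimality property for knots without Khovanov 2-torsion}, preprint, 2023.

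\bibitem[KI]{KnotInfo} C.~Livingston and A.~H.~Moore, \emph{KnotInfo: Table of knot invariants}, knotinfo.org.

\bibitem[KLMWZ24]{KLMWZ} A.~Kotelskiy, T.~Lidman, A.~H.~Moore, L.~Watson, and C.~Zibrowius, \emph{Cosmetic operations and Khovanov multicurves}, Math. Ann. 389 (2024).

\bibitem[KM11]{KM} P.~Kronheimer and T.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. 113 (2011).

\bibitem[KWZ19]{KWZ19} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[KWZ24]{KWZthin} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Thin links and Conway spheres}, Compos. Math. 160 (2024).

\bibitem[KWZ26]{KWZ26} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

\bibitem[LMZ22]{LMZ} T.~Lidman, A.~H.~Moore, and C.~Zibrowius, \emph{L-space knots have no essential Conway spheres}, Geom. Topol. 26 (2022).

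\bibitem[LS07]{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact 3-manifolds, III}, J. Symplectic Geom. 5 (2007).

\bibitem[MO08]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008).

\bibitem[Nao06]{Naot} G.~Naot, \emph{The universal Khovanov link homology theory}, Algebr. Geom. Topol. 6 (2006).

\bibitem[OS05]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem[Pao05]{Pao} L.~Paoluzzi, \emph{Hyperbolic knots and cyclic branched covers}, Publ. Mat. 49 (2005).

\bibitem[PS14]{PS} J.~Przytycki and R.~Sazdanovi\'c, \emph{Torsion in Khovanov homology of semi-adequate links}, Fund. Math. 225 (2014).

\bibitem[Shu14]{Shu14} A.~Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. 225 (2014).

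\bibitem[Shu21]{Shu21} A.~Shumakovitch, \emph{Torsion in Khovanov homology of homologically thin knots}, J. Knot Theory Ramifications 30 (2021).

\bibitem[Sto07]{Sto} M.~Sto\v{s}i\'c, \emph{Homological thickness and stability of torus knots}, Algebr. Geom. Topol. 7 (2007).

\end{thebibliography}

\end{document}
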